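\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Kb}{\bar K}

\title{Sparse Graphs with No Induced Four-Cycle:\\ The Threshold for Being Split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{split} if its vertices can be divided into a clique and an independent set. Pr\"omel and Steger proved that almost all graphs with no induced four-cycle are split. We determine, up to a constant factor, how many edges are needed for this to remain true. Among graphs with $n$ vertices, $m$ edges and no induced four-cycle, almost all are split if $Cn^{4/3}(\log n)^{4/3}\le m\le\binom n2-\Omega(n^2)$, and almost none are split if $n\le m\le cn^{4/3}(\log n)^{4/3}$. This proves a conjecture of Morris, Samotij and Saxton, who had obtained an approximate version for $m\ge n^{4/3}(\log n)^4$. The proof adapts the peeling argument that Fox, Roughgarden, Seshadhri, Wei and Wein used to count maximal cliques in $c$-closed graphs, and turns it into a way of encoding graphs.
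\end{abstract}

\section{Introduction}

A basic question about any class of graphs is what its typical member looks like. The answer is often much simpler than the class itself. For example, almost all triangle-free graphs are bipartite~\cite{EKR}. If the number of edges is prescribed, such structure appears only above a threshold. For a forbidden clique this threshold is known precisely~\cite{OPT,BMSW}.

Much less is known when the forbidden subgraph is \emph{induced}. Deleting an edge can then create a forbidden subgraph, and even a sparse graph in the class may owe its shape to a very large clique. The first case to understand is the four-cycle, and it is the subject of this paper.

\subsection{Properties of $C_4$-free graphs}

Throughout, \emph{$C_4$-free} means having no induced cycle of length four. Equivalently, the common neighbors of any two non-adjacent vertices form a clique. This is a relative of the triadic closure condition of Fox, Roughgarden, Seshadhri, Wei and Wein~\cite{FRSWW}, who call a graph \emph{$c$-closed} if any two non-adjacent vertices have fewer than $c$ common neighbors.

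There are two large and very different families of $C_4$-free graphs. One consists of the split graphs. The other consists of the graphs with no four-cycle at all, induced or not. Pr\"omel and Steger~\cite{PS} proved that the first family contains almost all $C_4$-free graphs. Among very sparse graphs, the second family is the larger one.

\subsection{Our model: $C_4$-free graphs with a given number of edges}

\begin{definition}
Let $F_{n,m}$ be a uniformly random $C_4$-free graph with vertex set $[n]$ and $m$ edges. Let $F_{n,p}$ be the binomial random graph $G(n,p)$ conditioned on being $C_4$-free.
\end{definition}

Morris, Samotij and Saxton~\cite{MSS} developed an asymmetric container lemma to study these models. They proved that $F_{n,m}$ is typically \emph{close} to split when $n^{4/3}(\log n)^4\le m=o(n^2)$. This means that its vertices can be divided into a set of edge density $1-o(1)$ and a set spanning $o(m)$ edges. They also proved that it is typically far from split when $n\ll m\ll n^{4/3}(\log n)^{1/3}$. They conjectured that above $n^{4/3}(\log n)^4$ the graph is in fact split.

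\subsection{Our contributions}

We prove this conjecture and find the correct power of the logarithm.

\begin{theorem}\label{intro:upper}
For every $\gamma>0$ there is a constant $C$ such that, if
$Cn^{4/3}(\log n)^{4/3}\le m\le(1-\gamma)\binom n2$,
then $F_{n,m}$ is split with probability $1-o(1)$.
\end{theorem}

The exponent $4/3$ of the logarithm cannot be lowered.

\begin{theorem}\label{intro:lower}
There is a constant $c>0$ such that, if $n\le m\le cn^{4/3}(\log n)^{4/3}$, then $F_{n,m}$ is split with probability $o(1)$.
\end{theorem}

The same proofs locate the threshold in the binomial model.

\begin{theorem}\label{intro:binomial}
For every $\gamma>0$ there are constants $C,c>0$ such that $F_{n,p}$ is split with probability $1-o(1)$ if $Cn^{-1/3}(\log n)^{7/6}\le p\le1-\gamma$, and with probability $o(1)$ if $n^{-1/2}\le p\le cn^{-1/3}(\log n)^{7/6}$.
\end{theorem}

Our starting point is the main argument of~\cite{FRSWW}. When a vertex $v$ is peeled off, each maximal clique that is lost has a witness $u$ not adjacent to $v$, and the clique is confined to $v$ and the common neighbors of $u$ and $v$. In a $C_4$-free graph the witness determines the clique, so there are at most $n^2$ maximal cliques. We use this as a coding device: a clique can be placed inside a maximal clique that is named with $O(\log n)$ bits.

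The main new step is Lemma~\ref{lem:bip}. The $C_4$-free condition is a closure rule, under which some edges force others. In a minimal set of edges that forces all edges between two sets, every neighborhood is a disjoint union of cliques. If few of these cliques cover the minimal set, then the edges have a short description. If not, we find a large subgraph with small codegrees, and it severely restricts the neighborhood of the next vertex. We peel according to this dichotomy.

\subsection{Related work}

The closest earlier work is~\cite{MSS}. We do not use its results. Van der Poel~\cite[Appendix~B]{vdP} has recently studied typical $C_4$-free graphs of constant edge density, and we claim no novelty in that range.

Several of our tools are known. For $C_4$-free graphs, the quadratic bound on the number of maximal cliques predates~\cite{FRSWW} and is due to Farber~\cite{Farber}. Gy\'arf\'as, Hubenko and Solymosi~\cite{GHS} showed that dense $C_4$-free graphs have large cliques; Lemma~\ref{lem:basic}(c,d) is a simple form of this. Gishboliner and Shapira~\cite{GS} split a dense $C_4$-free graph into large cliques and a sparse remainder, and used the nested neighborhoods between cliques. Section~\ref{sec:init} follows that outline. The algorithm in Claim~\ref{claim:heavy} is due to Kleitman and Winston~\cite{KW}. Our lower bound uses a theorem of Kohayakawa, Kreuter and Steger~\cite{KKS}, as does the lower bound in~\cite{MSS}.

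\subsection{Organization}

In Section~\ref{sec:init} we prove an initial counting bound, which suffices for fairly dense graphs. In Section~\ref{sec:imp} we prove an improved bound that holds down to the threshold. In Section~\ref{sec:exact} we deduce the exact structure in a weighted model. In Section~\ref{sec:lb} we prove Theorem~\ref{intro:lower} and the second half of Theorem~\ref{intro:binomial}. Appendix~\ref{app:transfer} derives Theorem~\ref{intro:upper} and the first half of Theorem~\ref{intro:binomial} from the weighted result.

\subsection{Notation}

Logarithms are natural, $L=\log n$, and $n$ is large. We write $N(v)$ for the neighborhood of $v$. For a vertex set $S$, we write $e(S)$, $\bar e(S)$ and $\omega(S)$ for its number of edges, number of non-edges and clique number. If two disjoint sets each carry a graph, a set of edges between them is \emph{admissible} if the combined graph is $C_4$-free.

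Given $\lam>0$, a graph or edge set with $j$ edges has \emph{weight} $\lam^j$. The weight of a family is the sum of the weights of its members, and its \emph{log-weight} is the logarithm of this sum. Put
\[
p=\frac{\lam}{1+\lam},\qquad \rho=\log(1+\lam),\qquad \kappa=\log\frac{(1+\lam)^2}{\lam},\qquad \ell=\frac{\rho n}{\kappa},\qquad B=\rho\ell .
\]
The split graphs with a fixed clique side of size $k$ have log-weight
\begin{equation}\label{eq:f}
f(k)=\binom k2\log\lam+k(n-k)\rho=\frac{nB}2-\frac\kappa2(k-\ell)^2-\frac k2\log\lam .
\end{equation}
So $\ell$ is roughly the best clique size, and $B$ is the log-weight that each other vertex contributes. Let $Z=\sum_k\binom nk e^{f(k)}$. Two clique sides of a split graph differ by at most one vertex in each direction. Hence the split graphs have weight between $Z/(n+1)^2$ and $Z$.

In Sections~\ref{sec:init}--\ref{sec:exact} we fix a constant $\lam_{\max}\ge2$ and assume that
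\begin{equation}\label{eq:assume}
\lam\le\lam_{\max}\qquad\text{and}\qquad \lam^3n/L^{7/2}\to\infty .
\end{equation}
Implicit constants may depend on $\lam_{\max}$. Rates in $o(\cdot)$ may also depend on other fixed parameters. Under~\eqref{eq:assume},
\[
p\asymp\rho\asymp\lam,\quad 1\le\kappa=O(L),\quad nB=\kappa\ell^2,\quad n-\ell=\Omega(n),\quad B\asymp\frac{\lam^2n}\kappa,\quad B\ge n^{1/3},\quad \frac L\lam=o(B).
\]
We call $\lam>n^{-1/10}$ the \emph{dense range} and $\lam\le n^{-1/10}$ the \emph{sparse range}. Finally, $\delta\in(0,1/4]$ is a small constant depending only on $\lam_{\max}$. We require $p\le1-4\delta$, and impose one more condition in Claim~\ref{claim:core}.

\section{Initial Bound}\label{sec:init}

\subsection{Common neighborhoods and maximal cliques}

\begin{lemma}\label{lem:basic}
Let $G$ be a $C_4$-free graph with vertex set $V$ and clique number $\omega$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
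\item The common neighbors of two non-adjacent vertices form a clique.
\item If $K$ is a clique and $y,y'\notin K$ are adjacent, then one of $N(y)\cap K$ and $N(y')\cap K$ contains the other.
\item $G$ has at least $(|V|-\omega)/2$ pairwise disjoint non-edges, and $|V|-\omega\le\sqrt{8\bar e(V)}$.
\item $G$ has at most $\frac32|V|^{3/2}\omega^{1/2}$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
A counterexample to (a) or (b) gives an induced four-cycle at once.

For (c), take a maximal family of disjoint non-edges, say $\nu$ of them. The remaining vertices form a clique, so $|V|-\omega\le2\nu$. Any two non-edges of the family are joined by a further non-edge, since otherwise they span an induced four-cycle. Thus $\bar e(V)\ge\nu+\binom\nu2\ge\nu^2/2$.

For (d), part (c) gives $|N(x)|\le\omega+\sqrt{8\bar e(N(x))}$ for every vertex $x$. Part (a) gives $\sum_x\bar e(N(x))\le\omega|V|^2/2$. Now sum over $x$ and apply the Cauchy--Schwarz inequality.
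\end{proof}

The next proof is the peeling argument of~\cite[Theorem 2.1]{FRSWW}, with part (a) in place of $c$-closure.

\begin{lemma}[Farber~\cite{Farber}]\label{lem:cliques}
A $C_4$-free graph $G$ with at most $n$ vertices has at most $n^2$ maximal cliques.
\end{lemma}
\begin{proof}
Fix a vertex $v$. Consider first the maximal cliques $M$ for which $M\sm\{v\}$ is maximal in $G-v$. The map $M\mapsto M\sm\{v\}$ is injective on these. Any other maximal clique $M$ contains $v$, and $M\sm\{v\}$ can be extended by a vertex $u$ of $G-v$. Since $M$ is maximal, $u$ is not adjacent to $v$. The set $N(u)\cap N(v)$ is a clique containing $M\sm\{v\}$, so $M=\{v\}\cup(N(u)\cap N(v))$. There are at most $n-1$ choices of $u$. Induction gives the bound $1+\binom n2$.
\end{proof}

\subsection{Attaching vertices to cliques}

\begin{lemma}\label{lem:chain}
Between two disjoint cliques of sizes $s,s'\le n$ there are at most $(n+1)^{s+s'}$ admissible edge sets. In the sparse range they have log-weight $O(\lam(s+s')+L)$.
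\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(b), we can order the cliques as $x_1,x_2,\dots$ and $y_1,y_2,\dots$ so that $x_i$ is adjacent to $y_j$ exactly when $j\le d_i$, where $d_1\ge d_2\ge\cdots$. Labelling $x_i$ by $d_i$ and $y_j$ by $j$ proves the first statement.

For the second, let $r$ be the largest $i$ with $d_i\ge i$, or $0$ if there is none. There are at most $n^{2r}$ choices for $x_1,\dots,x_r,y_1,\dots,y_r$, and all $r^2$ edges between them are present. Every other vertex is adjacent to an initial segment of the $r$ chosen vertices on the opposite side, and to nothing else on that side. So the weight is at most $(1-\lam)^{-(s+s')}\sum_r n^{2r}\lam^{r^2}$. The sum is $n^{O(1)}$ because $\lam\le n^{-1/10}$.
\end{proof}

There is a constant $c_\delta>0$ such that, for all $k$,
\begin{equation}\label{eq:tail}
\Pr[\Bin(k,p)\ge(1-2\delta)k]\le e^{-c_\delta\kappa k}.
\end{equation}
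Indeed, if $p\le1/16$, the left side is at most $2^kp^{k/2}\le p^{k/4}\le e^{-\kappa k/8}$. Otherwise $\kappa=O(1)$ and Hoeffding's inequality applies.

\begin{lemma}\label{lem:attach}
Let $X$ and $Y$ be disjoint sets with at most $n$ vertices in total, each carrying a $C_4$-free graph, with $\omega(X)\le k$ and $\omega(Y)\le s$. Call $y\in Y$ \emph{high} if $\omega(N(y)\cap X)\ge(1-\delta)k$. The admissible edge sets with exactly $h$ high vertices have log-weight at most
\[
\rho k|Y|-c_\delta\kappa kh+O\bigl(L|Y|+L|X|\sqrt{s|Y|}\bigr).
\]
\end{lemma}
\begin{proof}
For $y\in Y$, let $C_y$ be a maximum clique of $N(y)\cap X$. A non-edge of $X$ has at most $s$ common neighbors in $Y$, so $\sum_y\bar e(N(y)\cap X)\le s|X|^2/2$. By Lemma~\ref{lem:basic}(c) and Cauchy--Schwarz, at most $2|X|\sqrt{s|Y|}$ edges join a vertex $y$ to $X\sm C_y$. The choices for these edges have log-weight $O(L|X|\sqrt{s|Y|})$.

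There are at most $2^{|Y|}$ choices for the set of high vertices. By Lemma~\ref{lem:cliques}, the choices for the edges from $y$ to $C_y$ have weight at most $n^2(1+\lam)^k$. If $y$ is high, then~\eqref{eq:tail} improves this by a factor $e^{-c_\delta\kappa k}$.
\end{proof}

\subsection{Bound on the total weight}

The \emph{greedy partition} $K_1,K_2,\dots$ of a graph is obtained by repeatedly removing a maximum clique, with ties broken lexicographically. On $v\le n$ given vertices it has at most $n^v$ possible values. The union of the parts of size at most $s$ has clique number at most $s$.

\begin{theorem}\label{thm:init}
For a $C_4$-free graph on $v\le n$ given vertices, let $k$ be its clique number. Let $X$ be the union of the greedy parts of size greater than $\sqrt v$, let $Y$ be the rest, and let $h$ be the number of high vertices in $Y$. The graphs with prescribed values of $k$, $|X|$, $e(X)$ and $h$ have log-weight at most
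\[
e(X)\log\lam+\rho k(v-|X|)-c_\delta\kappa kh+O(Lv^{7/4}).
\]
\end{theorem}
\begin{proof}
Fix the greedy partition. The set $X$ consists of at most $\sqrt v$ cliques, so by Lemma~\ref{lem:chain} there are at most $(n+1)^{v^{3/2}}$ possible graphs on $X$. By Lemma~\ref{lem:basic}(d), $Y$ spans $O(v^{7/4})$ edges, so the graphs on $Y$ have log-weight $O(Lv^{7/4})$. Apply Lemma~\ref{lem:attach} with $s=\sqrt v$ to the remaining edges.
\end{proof}

In the dense range $B=\Omega(n^{4/5}/L)$, so the error term is $o(Bv)$.

\section{Improved Bound}\label{sec:imp}

We now show that, in both ranges, graphs without a large clique have small weight.

\begin{theorem}\label{thm:imp}
Fix $\eta\in(0,1)$. Uniformly in $v\le n$, the $C_4$-free graphs on $v$ given vertices with clique number at most $\eta\ell$ have log-weight at most $(O(\sqrt\eta)+o(1))Bv$.
\end{theorem}

In the dense range this follows from Theorem~\ref{thm:init}. There $\rho k\le\eta B$. The term $e(X)\log\lam$ is positive only if $\lam>1$, in which case $B\asymp n$ and $e(X)=O(\sqrt\eta\,nv)$ by Lemma~\ref{lem:basic}(d).

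For the rest of the section we work in the sparse range, where $\kappa\asymp L$, $\ell\asymp\lam n/L$ and $B\asymp\lam^2n/L$. Assumption~\eqref{eq:assume} gives
\begin{equation}\label{eq:slack}
nL^4=o(B^3)\qquad\text{and}\qquad\lam nL^{5/4}=o(B^2).
\end{equation}
The first of these estimates is the one that determines the threshold. Put
\[
s_0=L^{5/4}/\lam,\qquad s_i=2^{i-1}L^{7/4}/\lam\quad(i\ge1).
\]

\subsection{Edges between two known graphs}

\begin{lemma}\label{lem:bip}
Let $P$ and $Q$ be disjoint sets with at most $n$ vertices in total, each carrying a $C_4$-free graph. Suppose that $|P|\le N$, $\omega(Q)\le s_0$ and $\omega(P)\le s$, where $s_0\le s\le2n$. Put $t=\log(\lam s)$, and let $b\ge4\lam s$. Then the admissible edge sets between $P$ and $Q$ have log-weight at most $20b|Q|+O(\Lambda|P|)$, where
\[
\Lambda=L+\frac{NL^2(L^2+t\lam s)}{b^2}+\frac{\lam NL^{5/4}}{b}.
\]
\end{lemma}

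Note that $1\le t\le L$. Put $g_1=\lceil\lam s_0/t\rceil$ and $g_2=\lceil\lam s/t\rceil$. Then $g_1\le g_2$, $g_1\le2\lam s_0/t$ and $g_2\le2\lam s/t$.

\begin{definition}
A set $H$ of edges between $P$ and $Q$ is an \emph{$(i,j)$-skeleton} if the following two conditions hold.
\begin{enumerate}[label=\Alph*),itemsep=0pt]
\item For each $x\in P$, the $H$-neighbors of $x$ induce a disjoint union of cliques of size at most $i$.
\item For each $z\in Q$, the $H$-neighbors of $z$ induce a disjoint union of cliques of size at most $j$.
\end{enumerate}
Given an edge set $E$, a nonempty set $U\subseteq Q$ is \emph{heavy} if the edges of $E$ meeting $U$ contain a $(1,1)$-skeleton with at least $b|U|/L$ edges or a $(g_1,g_2)$-skeleton with at least $b|U|/t$ edges. Otherwise $U$ is \emph{light}.
\end{definition}

The first claim says that the edges at a light set have a short description.

\begin{claim}\label{claim:light}
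Let $P'\subseteq P$, and let $U\subseteq Q$ have size $u\ge1$. The admissible edge sets $E$ between $P'$ and $U$ for which $U$ is light have log-weight at most $17bu$.
\end{claim}
\begin{proof}
Call a set of edges between $P'$ and $U$ \emph{closed} if it obeys the following rule: a vertex joined to two non-adjacent vertices on the other side is also joined to all their common neighbors on that side. By Lemma~\ref{lem:basic}(a), $E$ is closed. Let $F\subseteq E$ be minimal such that $E$ is the smallest closed set containing $F$. Then $F$ determines $E$, and $\lam^{|E|}\le\lam^{|F|}$. So it suffices to bound the weight of the possible sets $F$.

The $F$-neighbors of a vertex contain no induced three-vertex path, because the edge to the middle vertex would be redundant. Hence they induce a disjoint union of cliques. We call the set of edges from the vertex to one of these cliques a \emph{cluster}, and we call the vertex its \emph{center}. A \emph{name} for a cluster consists of its center and a maximal clique of the other side that contains its other ends. By Lemma~\ref{lem:cliques} there are at most $n^3$ names. A name \emph{covers} the pairs joining the center to the named clique.

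Let $F_1$ be a maximal subset of $F$ with at most one edge in each cluster. It is a $(1,1)$-skeleton, so $|F_1|<bu/L$. By maximality, each edge of $F$ lies in one of the $2|F_1|$ clusters that meet $F_1$. Name these clusters, and let $J_1$ be the set of covered pairs. Then
\[
F\subseteq J_1\qquad\text{and}\qquad|J_1|\le2bus/L .
\]

Let $F_2$ be a maximal subset of $F$ with at most $g_1$ edges in each cluster centered in $P'$ and at most $g_2$ edges in each cluster centered in $U$. It is a $(g_1,g_2)$-skeleton, so $|F_2|<bu/t$. Each edge of $F\sm F_2$ lies in a cluster whose limit is reached. There are at most $|F_2|/g_1+|F_2|/g_2\le2bu/L$ such clusters. Name them, and let $J_2$ be the set of covered pairs. Then
\[
F\sm F_2\subseteq J_2\qquad\text{and}\qquad|J_2|\le|F_2|\Bigl(\frac{s_0}{g_1}+\frac s{g_2}\Bigr)\le\frac{2bu}\lam .
\]

The two lists of names can be chosen in at most $(n^3+1)^{4bu/L}\le e^{13bu}$ ways. Fix them. Since $\lam=e^t/s$ and $t|F_2|<bu$, the choices for $F_2$ have weight at most
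\[
e^{bu}\sum_{F_2\subseteq J_1}s^{-|F_2|}\le e^{bu+|J_1|/s}\le e^{2bu}.
\]
The choices for $F\sm F_2$ have weight at most $(1+\lam)^{|J_2|}\le e^{2bu}$.
\end{proof}

The second claim says that, when no set is light, the next vertex has few options.

\begin{claim}\label{claim:heavy}
Let $x\in P$. Let $E'$ be an admissible edge set between $P\sm\{x\}$ and $Q$ for which every nonempty subset of $Q$ is heavy. The sets of edges from $x$ to $Q$ that extend $E'$ admissibly have log-weight $O(\Lambda)$.
\end{claim}
\begin{proof}
Let $R$ be the neighborhood of $x$ in $P$, which is known. A vertex of $Q$ with two non-adjacent neighbors in $R$ must be adjacent to $x$. Let $Q_0$ consist of the other vertices of $Q$. Each of them has a clique as its neighborhood in $R$. It remains to choose $S=N(x)\cap Q_0$.

Define a graph $\Gamma$ on $Q_0$ by joining two non-adjacent vertices if they have a common neighbor in $P\sm(R\cup\{x\})$. By Lemma~\ref{lem:basic}(a), $S$ is independent in $\Gamma$. Put
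\[
u_0=\frac{8NL^{5/4}}b,\qquad\beta=\frac{b^2}{16N(L^2+t\lam s)}.
\]
We show that every $U\subseteq Q_0$ of size $u\ge u_0$ has average degree at least $\beta u$ in $\Gamma[U]$.

Since $U$ is heavy, its edges contain an $(i,j)$-skeleton with at least $Du$ edges, where $(i,j,D)$ is $(1,1,b/L)$ or $(g_1,g_2,b/t)$. In both cases
\[
D\ge2j,\qquad Du_0\ge4iN,\qquad D^2/(8Nj)\ge\beta .
\]
Delete the skeleton edges that meet $R$. Each vertex of $U$ loses at most $j$ edges, so the number of remaining edges is $M\ge Du/2\ge2iN$. Let $d(x')$ be the remaining degree of $x'\in P$. By condition A, the number of triples $(x',z,z')$ in which $z,z'$ are distinct non-adjacent remaining neighbors of $x'$ is at least
\[
\sum_{x'}d(x')(d(x')-i)\ge\frac{M^2}N-iM\ge\frac{M^2}{2N}.
\]
The common neighbors of $z$ and $z'$ form a clique, so by condition B each ordered pair $(z,z')$ occurs at most $j$ times. Hence $2e(\Gamma[U])\ge D^2u^2/(8Nj)\ge\beta u^2$.

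Now run the Kleitman--Winston algorithm, starting from $U=Q_0$. While $|U|\ge u_0$, take the first vertex $z$ of maximum degree in $\Gamma[U]$. If $z\notin S$, delete it from $U$. If $z\in S$, record it and delete it together with its $\Gamma$-neighbors. Each recorded vertex removes more than a $\beta$ fraction of $U$, so at most $\lceil L/\beta\rceil$ vertices are recorded. They determine the final set $U$, and this set contains the rest of $S$. The weight is therefore at most $(n+1)^{\lceil L/\beta\rceil}(1+\lam)^{u_0}=e^{O(\Lambda)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bip}]
Let $\Delta=e^{O(\Lambda)}\ge1$ be the bound on the weight in Claim~\ref{claim:heavy}. Let $Z(P,Q)$ be the weight of the admissible edge sets. Keeping $N$, $s$ and $b$ fixed, we prove by induction on $|P|+|Q|$ that
\[
Z(P,Q)\le e^{20b|Q|}(2\Delta)^{|P|}.
\]
This is clear if $P$ or $Q$ is empty. Otherwise fix $x\in P$, and for an admissible $E$ let $E'$ be the set of its edges avoiding $x$.

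\paragraph*{Case 1: \normalfont every nonempty subset of $Q$ is heavy for $E'$.}
We peel off $x$. By Claim~\ref{claim:heavy}, these sets $E$ have weight at most $\Delta\,Z(P\sm\{x\},Q)$, which is at most half of the desired bound.

\paragraph*{Case 2: \normalfont some nonempty $U\subseteq Q$ is light for $E'$.}
We peel off $U$. The edges from $x$ to $U$ have weight at most $2^{|U|}$. By Claim~\ref{claim:light}, these sets $E$ have weight at most
\[
\sum_{\emptyset\ne U\subseteq Q}(2e^{17b})^{|U|}Z(P,Q\sm U)\le e^{20b|Q|}(2\Delta)^{|P|}\sum_{u\ge1}(2ne^{-3b})^u .
\]
The last sum is at most $1/2$ because $b\ge4L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:imp} in the sparse range}

Fix the greedy partition, at a cost of $Lv=o(Bv)$ in log-weight. Let $Y$ be the union of the parts of size at most $s_0$. For $i\ge1$, let $X_i$ be the union of the parts with size in $(s_{i-1},s_i]$. Then $\omega(Y)\le s_0$ and $\omega(X_i)\le s_i$. We choose the edges in four stages.

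\paragraph*{Edges outside $Y$.}
There are $j\le v/s_0$ parts outside $Y$. By Lemma~\ref{lem:chain}, the edges between them have log-weight
\[
O(\lam jv+Lj^2)=O(BvL^{-1/4}).
\]
The edges inside the parts are determined and have weight at most $1$. For $i\ge2$ we keep their contribution: the parts in $X_i$ have more than $s_i/2$ vertices, so the edges inside them have log-weight at most
\begin{equation}\label{eq: credit}
-|X_i|s_iL/50 .
\end{equation}

\paragraph*{Edges between $X_1$ and $Y$.}
We first record a special case of Lemma~\ref{lem:bip}. Take $s=s_1$, so that $t\lam s\le L^2$. For an integer $d\ge0$, take $N=2^{1-d}n$ and $b=2^{-d/3}\eta B+4L^{7/4}$. By~\eqref{eq:slack}, the lemma gives log-weight at most
\begin{equation}\label{eq:level}
(|P|+|Q|)\Bigl(2^{-d/3}(O(\eta)+o(1))B+O(L^2)\Bigr),
\end{equation}
uniformly in $d$. With $d=0$, $P=X_1$ and $Q=Y$, this is $(O(\eta)+o(1))Bv$.

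\paragraph*{Edges inside $Y$.}
Split $Y$ into two nearly equal halves, split each half again, and continue down to single vertices. There are $O(L)$ levels, and the sets at depth $d$ have size at most $2^{1-d}n$. Choose the edges from the bottom level upwards, applying~\eqref{eq:level} to the two halves of each set. Summing over the levels gives log-weight at most $(O(\eta)+o(1))Bv$.

\paragraph*{Edges between $X_i$ and $Y$, for $i\ge2$.}
Suppose that $X_i$ is nonempty, so that $s_i\le2\eta\ell$. Apply Lemma~\ref{lem:bip} with $P=X_i$, $Q=Y$, $N=|X_i|$, $s=s_i$, $t=t_i=\log(\lam s_i)$ and
\[
b=\frac B{t^2}+4\lam s+\frac{NsL}{2000v}.
\]
Multiplying the first and third terms gives $b^2=\Omega(Ns\lam^2/t^2)$. We also have $b\ge B/t^2$. Therefore
\[
\frac\Lambda{sL}=O\Bigl(\frac1s+\frac{t^2L^3}{(\lam s)^2}+\frac{t^3L}{\lam s}+\frac{t^2L^{5/4}}{\lam s}\Bigr)=o(1),
\]
uniformly in $i$, because $\lam s\ge L^{7/4}$. So the log-weight is at most
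\[
20v\bigl(B/t_i^2+4\lam s_i\bigr)+\bigl(1/100+o(1)\bigr)|X_i|s_iL .
\]
The second summand is cancelled by~\eqref{eq: credit}. For the first, $\sum_it_i^{-2}=O(1/\log L)=o(1)$, and the sum of $\lam s_i$ over the nonempty $X_i$ is $O(\lam\eta\ell)=O(\eta B)$.

Adding the four contributions proves the theorem.\qed

\section{Exact Structure}\label{sec:exact}

\begin{theorem}\label{thm:weighted}
Under assumption~\eqref{eq:assume}, the $C_4$-free graphs on $[n]$ that are not split have weight at most $e^{-\Omega(B)}Z$.
\end{theorem}

For a $C_4$-free graph on $[n]$, let $K=K_1$ be the first part of its greedy partition, and let $k=|K|$. For $y\notin K$, write $T(y)=N(y)\cap K$. Let $A$ be the set of vertices $y\notin K$ with $|T(y)|\ge(1-\delta)k$.

\subsection{One large clique}

\begin{definition}
The graph is \emph{$\eps$-typical} if each of $|k-\ell|$, $|K_2|$ and $|A|$ is at most $\eps\ell$.
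\end{definition}

\begin{lemma}\label{lem:rough}
For each $\eps\in(0,1/2)$ there is a constant $c_\eps>0$ such that the $C_4$-free graphs on $[n]$ that are not $\eps$-typical have weight at most $e^{-c_\eps nB}Z$.
\end{lemma}
\begin{proof}
By~\eqref{eq:f}, $\log Z\ge nB/2-o(nB)$. Fixing the greedy partition and a bounded number of integer parameters costs $O(nL)=o(nB)$ in log-weight. So it suffices to bound the log-weight of each resulting class by $nB/2-c_\eps nB$. Let $\eta<\eps$ be a constant that is sufficiently small in terms of $\eps$. By Theorem~\ref{thm:imp} we may assume that $k>\eta\ell$.

\paragraph*{Case 1: \normalfont $\lam\le1/2$.}
In the dense range, define $X$, $Y$ and $h$ as in Theorem~\ref{thm:init}, and put $e^*=e(X)$. In the sparse range, let $X$, $X'$ and $Y$ be the unions of the parts with size in $(\eta\ell,n]$, $(s_0,\eta\ell]$ and $[1,s_0]$ respectively. Let $h$ be the number of high vertices in $Y$, and let $e^*$ be the number of edges inside $X\cup X'$ that meet $X$. In both ranges $K\subseteq X$. Put $\sigma=\sum_{K_i\subseteq X}|K_i|^2$. We claim that the log-weight is at most
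\begin{equation}\label{eq:rough}
e^*\log\lam+\rho k(n-k)-c_\delta\kappa kh+(O(\sqrt\eta)+o(1))nB+o(\kappa\sigma).
\end{equation}

In the dense range this follows from Theorem~\ref{thm:init}. In the sparse range, apply Theorem~\ref{thm:imp} to the graph on $X'\cup Y$. The set $X$ has at most $|X|/(\eta\ell)$ parts and $X\cup X'$ has at most $n/s_0$ parts. By Lemma~\ref{lem:chain}, the logarithm of the number of choices for the edges counted by $e^*$ is
\[
O\Bigl(L|X|\Bigl(\frac n{s_0}+\frac n{\eta\ell}\Bigr)\Bigr)=o(\kappa\ell|X|).
\]
Apply Lemma~\ref{lem:attach} to the edges between $X$ and $Y$. Its error term is $O(nL)+o(\kappa\ell|X|)$, because $s_0n=o(\ell^2)$ by~\eqref{eq:assume}. Since $\ell|X|\le\sigma/\eta$, this proves~\eqref{eq:rough}.

Every vertex of $A\cap Y$ is high, so
\[
e^*\ge\binom k2+\frac{\sigma-k^2}3+\frac k2\max\{|A|-h,0\}.
\]
Also $\log(1/\lam)\ge\kappa/3$ and $\kappa k^2\le2nB+2\kappa(k-\ell)^2$. Using~\eqref{eq:f}, we see that~\eqref{eq:rough} is at most
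\[
\frac{nB}2-\Omega\Bigl(\kappa\bigl[(k-\ell)^2+(\sigma-k^2)+k|A|\bigr]\Bigr)+(O(\sqrt\eta)+o(1))nB .
\]
If $|K_2|>\eps\ell$, then $K_2\subseteq X$. So the expression in square brackets is at least $\eps^2\ell^2$ whenever the graph is not $\eps$-typical. Since $\kappa\ell^2=nB$ and $\eta$ is small, we are done.

\paragraph*{Case 2: \normalfont $\lam>1/2$.}
Now $\kappa\asymp\rho\asymp1$ and $\ell\asymp B\asymp n$. Use Theorem~\ref{thm:init}, and write $N=|X|$. Since $\binom k2\le e(X)\le\binom N2$, the log-weight is at most
\[
\begin{cases}
f(k)-\rho k(N-k)-c_\delta\kappa kh+o(n^2)&\text{if }\lam\le1,\\
f(N)-\rho(N-k)(n-N)-c_\delta\kappa kh+o(n^2)&\text{if }\lam>1.
\end{cases}
\]
By~\eqref{eq:f} and the fact that $n-\ell=\Omega(n)$, this is at most $nB/2-c_\eps nB$ for a suitable $c_\eps>0$, unless each of $|k-\ell|$, $N-k$ and $h$ is at most $\eps\ell/2$. In that event $|K_2|\le\max\{\sqrt n,N-k\}$ and $|A|\le h+N-k$, so the graph is $\eps$-typical.
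\end{proof}

\subsection{Removing the last defects}

Let $\eps\le\delta$ be a sufficiently small constant, and consider an $\eps$-typical graph. Put $\Kb=K\cup A$, and from now on let $Y=[n]\sm\Kb$. Then $|Y|\ge c_1n$, where $c_1>0$ depends only on $\lam_{\max}$.

Order $Y$ so that $|T(y)|$ is non-increasing, and put $r=\delta pk/2$. Call $y\in Y$ \emph{defective} if
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $|T(y)|\ge(1-2\delta)k$, or
\item $|T(y)\sm T(y')|<r$ for some earlier vertex $y'\in Y$.
\end{enumerate}
Let $W$ be the set of defective vertices, and let $I=Y\sm W$.

\begin{claim}\label{claim:defect}
The set $I$ is independent. Each vertex of $W$ has at most $1+2/(\delta p)$ neighbors in $I$. For each $y\in I$, the set $N(y)\cap\Kb$ is a clique.
\end{claim}
\begin{proof}
If two vertices of $Y$ are adjacent, then by Lemma~\ref{lem:basic}(b) the later one satisfies (ii). So $I$ is independent, and every neighbor $y\in I$ of a vertex $v\in W$ has $T(v)\subseteq T(y)$.

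Let $y'$ and $y$ be two such neighbors, with $y'$ earlier. By Lemma~\ref{lem:basic}(a), $T(y)\cap T(y')=T(v)$. Hence the sets $T(y)\sm T(v)$ are pairwise disjoint. Since $y$ fails (ii), all of them except possibly the first have size at least $r$. So $v$ has at most $1+k/r$ neighbors in $I$.

Two non-adjacent vertices of $\Kb$ have at least $(1-2\delta)k$ common neighbors in $K$. By Lemma~\ref{lem:basic}(a), a vertex of $Y$ adjacent to both satisfies (i).
\end{proof}

In particular, the graph is split if $A$ and $W$ are both empty. We now fix the sets $\Kb$, $A$ and $W$, and put $a=|A|$ and $w=|W|$. We will show that the $\eps$-typical graphs with these sets have weight at most
\begin{equation}\label{eq:goal}
\exp\bigl(f(|\Kb|)-\Omega(B(a+w))\bigr).
\end{equation}
For given $a$ and $w$ there are at most $n^{a+w}$ choices of $A$ and $W$. Summing~\eqref{eq:goal} over these choices with $a+w\ge1$, and then over $\Kb$, gives $e^{-\Omega(B)}Z$. Together with Lemma~\ref{lem:rough}, this proves Theorem~\ref{thm:weighted}.

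\paragraph*{Edges inside $Y$.}
We have $\omega(W)\le|K_2|\le\eps\ell$. By Theorem~\ref{thm:imp}, the edges inside $W$ have log-weight at most $(O(\sqrt\eps)+o(1))Bw$. By Claim~\ref{claim:defect}, the other edges inside $Y$ have log-weight $O(Lw/p)=o(Bw)$.

\paragraph*{Edges between $Y$ and $\Kb$.}
Fix the graph on $\Kb$. Form a random subset of $\Kb$ by including each vertex independently with probability $p$, and let $\pi_0$ be the probability that it is a clique. The edges from one vertex of $I$ to $\Kb$ have weight at most $(1+\lam)^{|\Kb|}\pi_0$.

For each $y\in W$, record either that (i) holds or a vertex $y'$ as in (ii). There are at most $n^w$ choices. The pointers $y\to y'$ form no cycle, so we may sum over the neighborhood of $y$ with that of $y'$ held fixed. For a random neighborhood, the probability of (i) is bounded by~\eqref{eq:tail}. Since $y'\notin A$, the set $K\sm T(y')$ has more than $\delta k$ elements, so the probability of (ii) is at most $e^{-\delta pk/8}$ by Chernoff's inequality. Both probabilities are at most $e^{-2\theta B}$, for a constant $\theta>0$ that does not depend on $\eps$.

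Put $\pi=\max\{\pi_0,e^{-\theta B}\}$. The edges between $Y$ and $\Kb$ then have weight at most
\[
(1+\lam)^{|\Kb||Y|}\,\pi^{c_1n}\,(ne^{-\theta B})^w .
\]
We choose $\eps\le\theta$ so small that the last factor outweighs the contribution of the edges inside $Y$. The bound~\eqref{eq:goal} now follows from the next claim.

\begin{claim}\label{claim:core}
Sum over the $C_4$-free graphs on $\Kb$ in which $K$ is a maximum clique and each vertex of $A$ has at most $\delta k$ non-neighbors in $K$. Then
\[
\sum\lam^{-\bar e(\Kb)}\,\pi^{c_1n}\le e^{-\Omega(Ba)}.
\]
\end{claim}
\begin{proof}
This is trivial if $a=0$. We have $1/\lam\le e^\kappa$, so we may give each non-edge the weight $e^\kappa\ge1$. Every non-edge meets $A$. A vertex of $A$ has at most $\delta k+a\le3\delta\ell$ non-neighbors among at most $2\ell$ vertices. Since $\kappa\ell=\rho n=O(pn)$, the choices for these non-neighbors have weight at most $e^{\delta'pn}$. Here $\delta'=C_0\delta\log(1/\delta)$, with $C_0$ independent of $\delta$. Our second condition on $\delta$ is that $\delta'\le c_1/100$.

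\paragraph*{Case 1: \normalfont $a\ge4L/p$.}
Every maximal clique of $\Kb$ misses at least $a$ vertices. By Lemma~\ref{lem:cliques},
\[
\pi_0\le n^2(1-p)^a\le e^{-pa/2}.
\]
Since $pa\le\eps B\le\theta B$, the same bound holds for $\pi$. The sum is therefore at most $e^{(\delta'-c_1/2)pna}$. This suffices because $pn=\Omega(B)$.

\paragraph*{Case 2: \normalfont $1\le a<4L/p$.}
Put $q=\lceil1/p\rceil\le2/p$. Go through the vertices $x\in A$ in order. Assign to $x$ a set $R_x$ of $q$ non-neighbors in $K$ that are not yet assigned, or all of them if there are fewer than $q$. Let $U=\bigcup_xR_x$ and $u=|U|$.

A clique cannot contain both $x$ and a vertex of $R_x$, and the sets $R_x\cup\{x\}$ are disjoint. Since $p|R_x|\le2$,
\[
\pi_0\le\prod_{x\in A}\bigl(1-p(1-e^{-p|R_x|})\bigr)\le e^{-p^2u/3}.
\]
By Lemma~\ref{lem:basic}(c) there are at least $a/2$ disjoint non-edges, so also $\pi_0\le e^{-p^2a/2}$. Hence $\pi_0\le e^{-p^2(u+a)/6}$. Since $p^2(u+a)\le3pa=O(L)$, the same bound holds for $\pi$.

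Fix $u$. There are at most $n^u2^a$ choices for $U$ and for the set of vertices $x$ with $|R_x|=q$. There are at most $pu$ such vertices, so their non-edges have weight at most $e^{\delta'p^2nu}$. All other non-edges join $A$ to $A\cup U$, so they have weight at most $e^{2\kappa a(u+a)}$. By~\eqref{eq:assume}, both $L$ and $\kappa a$ are $o(p^2n)$. The sum is therefore at most
\[
\sum_{u\ge0}\exp\bigl((\delta'+o(1)-c_1/6)\,p^2n(u+a)\bigr)=e^{-\Omega(p^2na)}.
\]
This suffices because $p^2n\asymp\kappa B$.
\end{proof}

\section{Lower bound}\label{sec:lb}

In this section we do not assume~\eqref{eq:assume}. We use the following special case of the result of Kohayakawa, Kreuter and Steger~\cite{KKS} on the Tur\'an problem in random graphs.

\begin{theorem}[\cite{KKS}]\label{thm:KKS}
There is a constant $c_0>0$ such that, with probability $1-o(1)$, the graph $G(n,n^{-2/3+1/10})$ has a subgraph with at least $c_0n^{4/3}L^{1/3}$ edges and no four-cycle, induced or not.
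\end{theorem}

\begin{claim}\label{claim:many}
There is an integer $m_0\asymp n^{4/3}L^{1/3}$ such that, for $1\le j\le2m_0$, there are at least $n^{0.55j}$ $C_4$-free graphs with $j$ edges on $\lfloor n/2\rfloor$ given vertices.
\end{claim}
\begin{proof}
Apply Theorem~\ref{thm:KKS} with $n'=\lfloor n/2\rfloor$ vertices. The expected number of $j$-edge subgraphs with no four-cycle is at least $1/2$. So the number of such graphs is at least $\frac12(n')^{17j/30}\ge n^{0.55j}$.
\end{proof}

\begin{claim}\label{claim:few}
If $\lam\le n^{-1/4}$, then $\log Z\le2n+2\lam^2n^2/L$.
\end{claim}
\begin{proof}
For $k\ge1$ we have $f(k)\le\lam nk-(k-1)^2L/8\le\lam n+2\lam^2n^2/L$. Also $f(0)=0$ and $\sum_k\binom nk=2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:lower}]
Let $n\le m\le m_0L/40$, and put $\lam=\sqrt{mL}/n$. By Claim~\ref{claim:few}, at most $e^{4m}\lam^{-m}$ split graphs have $m$ edges. If $m\le2m_0$, this is at most $e^{4m}n^{m/2}$, and Claim~\ref{claim:many} finishes the proof. So let $m>2m_0$, in which case $\lam\ge n^{-1/3}$.

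\paragraph*{Construction.}
On the first $\lfloor n/2\rfloor$ vertices, place any $C_4$-free graph with $m_0$ edges. On the other vertices, place a split graph with a fixed clique side of size $k=\lfloor\sqrt{m/L}\rfloor$ and with $j=m-m_0-\binom k2$ further edges. The disjoint union is $C_4$-free and has $m$ edges.

Since $m-m_0-m/L\le j\le m$, the number of choices for the split graph is at least
\[
\Bigl(\frac{kn}{3m}\Bigr)^j\ge(4\lam)^{-j}\ge e^{-2m}\lam^{-m}n^{-m_0/3}.
\]
By Claim~\ref{claim:many}, the $C_4$-free graphs with $m$ edges outnumber the split ones by a factor of at least $\exp(0.2m_0L-6m)$. This tends to infinity.
\end{proof}

For the second half of Theorem~\ref{intro:binomial}, note that $F_{n,p}$ takes each $C_4$-free graph with probability proportional to its weight for $\lam=p/(1-p)$. If $p\ge n^{-1/2}$, then by Claim~\ref{claim:many} the total weight is at least $e^{0.05m_0L}$. If $p\le cn^{-1/3}L^{7/6}$, then by Claim~\ref{claim:few} the split graphs have log-weight at most $2n+8c^2n^{4/3}L^{4/3}$. For small $c$ this is less than $0.04m_0L$.

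\section{Open problems and future directions}

\paragraph*{Direct improvement of our results}
\begin{itemize}
\item Decide whether the threshold in Theorems~\ref{intro:upper} and~\ref{intro:lower} is sharp, and if so find the constant.
\item Describe $F_{n,m}$ for $m$ between $n^{4/3}(\log n)^{1/3}$ and $n^{4/3}(\log n)^{4/3}$. We have shown that it is typically not split there, but it may be close to split. The construction in Section~\ref{sec:lb} suggests that a split part and a random-like part coexist.
\item Treat the range $m=(1-o(1))\binom n2$, which our argument does not cover.
\end{itemize}

\paragraph*{Other forbidden structures}
\begin{itemize}
\item Find the corresponding thresholds for longer induced even cycles.
\item Determine the typical structure of $c$-closed graphs with a given number of edges.
\end{itemize}

\appendix
\section{Appendix: From weights to a given number of edges}\label{app:transfer}

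\begin{proof}[Proof of Theorem~\ref{intro:upper}]
It suffices to prove that $F_{n,m}$ is split with probability at least $1-1/n$, for large $n$, along any sequence with $m\le(1-\gamma)\binom n2$ and $m/(n^{4/3}L^{4/3})\to\infty$. Indeed, if no constant $C$ worked, we could choose counterexamples with $C\to\infty$ and obtain a sequence contradicting this.

Regard $\mu(\lam)=\binom\ell2+p\ell(n-\ell)$ as a continuous function of $\lam$. We have $\mu(n^{-1/3})=O(n^{4/3})$. Also $\ell/n\to1$ as $\lam\to\infty$, so $\mu(\lam_{\max})\ge(1-\gamma)\binom n2$ if $\lam_{\max}$ is large in terms of $\gamma$. Hence $\mu(\lam)=m$ for some $\lam\in[n^{-1/3},\lam_{\max}]$. For this value $m\asymp\lam^2n^2/\kappa$. Since $\kappa\asymp L$ in the sparse range, assumption~\eqref{eq:assume} holds.

Put $k=\lfloor\ell\rfloor$. For every $j$ we have $\binom nj\le n^{|j-k|}\binom nk$. So~\eqref{eq:f} gives
\[
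Z\le e^{O(L^2)}\binom nke^{f(k)}.
\]
The split graphs with a fixed clique side of size $k$ and exactly $m$ edges have weight
\[
e^{f(k)}\Pr\Bigl[\Bin(k(n-k),p)=m-\binom k2\Bigr].
\]
This binomial variable has variance of order $p\ell n$. By the choice of $\lam$, the value $m-\binom k2$ is within $O(pn)=o(p\ell n)$ of its mean. By Stirling's formula the probability is $\exp(-O(L+pn/\ell))=e^{-O(L)}$.

A split graph has at most $(n+1)^2$ clique sides. Hence the split graphs with $m$ edges have weight at least $e^{-O(L^2)}Z$. By Theorem~\ref{thm:weighted}, the other $C_4$-free graphs with $m$ edges have weight at most $e^{-\Omega(B)}Z$. All these graphs have the same weight $\lam^m$, and $B\ge n^{1/3}$. So $F_{n,m}$ fails to be split with probability $e^{-\Omega(n^{1/3})}$.
\end{proof}

For the first half of Theorem~\ref{intro:binomial}, take $\lam=p/(1-p)$. If $p\le1-\gamma$ and $p/(n^{-1/3}L^{7/6})\to\infty$, then~\eqref{eq:assume} holds. By Theorem~\ref{thm:weighted}, $F_{n,p}$ fails to be split with probability at most $(n+1)^2e^{-\Omega(B)}$. The constant $C$ is obtained as in the first paragraph of the proof above.

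\end{document}
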